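\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\jk}{\langle k\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Kuramoto--Sivashinsky phase dynamics in the Complex Ginzburg--Landau
equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We consider the Complex Ginzburg--Landau equation
\begin{equation}
\partial_Tu=(1+i\alpha)\,\partial_X^2u+u-(1+i\beta)\,u|u|^2
\tag{CGL}\label{CGL}
\end{equation}
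with period $L_0$, just beyond the Benjamin--Feir line:
$1+\alpha\beta=-\frac12(1+\alpha^2)\eps^2$. Van Baalen proved that, for
$\alpha^2<1/2$ and $\eps\le\mathcal O(\sqrt{1-2\alpha^2}\,L_0^{-32/37})$,
suitable even perturbations of the homogeneous oscillation stay small for all
times, that their amplitude is slaved to their phase, and that the rescaled
phase gradient follows the Kuramoto--Sivashinsky equation
\begin{equation}
\partial_t\mu=-\mu''''-\mu''-\mu\mu' .
\tag{KS}\label{KS}
\end{equation}
We give a short, self-contained proof of these results, in the original norms.
A small shift of the phase turns its equation into (\ref{KS}) with a small
force, and a sum of two squares controls each linearly stable Fourier mode.
One continuity argument combines the two facts. The proof is uniform in
$\alpha^2\le1/2$ and reaches $\eps\le\mathcal O(L_0^{-3/4})$.
\end{abstract}

\section{Introduction}

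\subsection{The Ginzburg--Landau equation near the Benjamin--Feir line}

The homogeneous oscillation $e^{i\phi_0-i\beta T}$ solves (\ref{CGL}) and
becomes unstable to long waves when $1+\alpha\beta$ turns negative. Close to
this threshold one observes `phase turbulence': the phase moves irregularly
while $|u|$ remains near $1$ (see e.g.\ \cite{AK}). Kuramoto and Tsuzuki
\cite{KT} derived (\ref{KS}) formally as a description of this regime. Van
Baalen \cite{vB} justified the derivation on periodic domains, with bounds that
are global in time and polynomial in the size of the domain. Other modulation
equations for the wave trains of (\ref{CGL}) have been justified on finite time
intervals, see \cite{DSSS,HRS} and their references, but we know of no other
proof of the theorems of \cite{vB}.

In \cite{vB}, the amplitude and its deviation from the slaved value are
constructed as Lipschitz functions of the history of the phase. They are then
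inserted into a fixed point problem for a nonlocal variant of (\ref{KS}). In
this paper we use only a priori estimates on the solution of (\ref{CGL}). No
solution maps or Lipschitz bounds are needed, and the only coercivity estimate
is the one for (\ref{KS}) itself.

\subsection{Setting}

We keep the scalings and norms of \cite{vB}, but omit the hats that mark scaled
quantities there. Let
\[
0<\alpha^2\le\tfrac12,\qquad\gamma=\tfrac12(1+\alpha^2),\qquad
1+\alpha\beta=-\gamma\eps^2,\qquad x=\eps X,\qquad t=\gamma\eps^4T .
\]
We write solutions in the form
\begin{equation}
u=R\,\exp\Bigl(i\phi_0-i\beta T+\tfrac i4\alpha\eps^2\eta(x,t)\Bigr),
\qquad R=1+\alpha^2\eps^4s(x,t),
\label{ansatz}
\end{equation}
with $s$ and $\eta$ real, even in $x$, and of period $L=\eps L_0\ge2\pi$.
A prime denotes $\partial_x$, and a subscript $0$ on a function denotes its
initial value. We set
\begin{equation}
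\mu=\eta',\qquad P=1-\tfrac{\eps^2}2\partial_x^2,\qquad G=P^{-1},\qquad
w=8Ps+\mu' .
\label{defw}
\end{equation}
The amplitude is slaved to the phase when the defect $w$ is small. We do not
normalize $\eta(0,t)$, since the mean of the phase may drift. Like the two main
theorems of \cite{vB}, ours involve $\eta$ only through $\mu$.

Let $q=2\pi/L\le1$, and expand periodic functions as
$a=\sum_{k\in q\mathbb Z}a_ke^{ikx}$. We denote by $\|\cdot\|$ and
$(\cdot,\cdot)$ the norm and scalar product of $L^2([-L/2,L/2])$, so that
$\|a\|^2=L\sum|a_k|^2$.

\begin{definition}
For a cutoff $\delta\ge2$, let $\jk=(1+k^2/\delta^2)^{1/2}$ and
\[
\|a\|_{\W,\tau}=\frac{\sqrt\delta}q\sup_{|k|>\delta}\jk^\tau|a_k|,
\qquad\|a\|_\tau=\|a\|+\|a\|_{\W,\tau} .
\]
\end{definition}

\subsection{Main results and discussion}

There is an existence result and an approximation result. We first state them
with the radius $\rho$ and the cutoff $\delta$ left free.

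\begin{theorem}\label{thm:exist}
There is an absolute constant $K_0\ge1$ with the following property. Given
$c_0>0$ and $\sigma_0\ge5$, there are $C_0,C\ge1$, depending only on $c_0$ and
$\sigma_0$, such that if $5\le\sigma\le\sigma_0$,
\begin{equation}
\rho\ge K_0L^{3/2},\qquad\delta\ge C_0\rho,\qquad0<\eps\delta^2\le1/C_0,
\label{range}
\end{equation}
and if the even initial data $\eta_0,s_0$ satisfy
\begin{equation}
\|\mu_0\|_\sigma\le c_0\rho,\qquad
\|w_0\|_{\sigma-1}\le c_0\,\eps^2\delta^3\rho,
\label{data}
\end{equation}
then the solution of \eqref{CGL} is global, has the form \eqref{ansatz}, and
satisfies for all $t\ge0$
\begin{align}
\|\mu(t)\|_\sigma&\le\|\mu_0\|_\sigma+\rho,\label{bmu}\\
\|Ps(t)\|_{\sigma-1}&\le\|Ps_0\|_{\sigma-1}+C\rho^2,\label{bs}\\
\|w(t)\|_{\sigma-3}&\le C\eps^2\delta^3\rho.\label{bw}
\end{align}
It is the only bounded periodic solution with these initial data.
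\end{theorem}

\begin{theorem}\label{thm:approx}
In the situation of Theorem \ref{thm:exist}, let $t_0\ge0$ and let $\mu_c$
solve \eqref{KS} with $\mu_c(0)=\mu(t_0)$. Then for all $t\ge0$
\[
\|\mu(t_0+t)-\mu_c(t)\|\le C\eps^2\delta^4\rho\,\exp(C\rho^{8/5}t).
\]
\end{theorem}

The parameters of \cite{vB} are $\rho=KL^{8/5}$ and $\delta=c_\delta\rho^2$,
with $c_\delta$ a large constant. For this choice we obtain the following.

\begin{corollary}[van Baalen's theorems]\label{cor:vB}
Fix $\sigma_0\ge5$, positive constants $c_{\eta_0},c_{s_0},c_\delta$, and any
$c_\eta\ge1+c_{\eta_0}$ and $c_s>c_{s_0}$. There are $K$ and $c_\eps>0$,
independent of $\alpha,\eps,L$ and $\sigma\in[5,\sigma_0]$, for which the
following holds. Let $\rho=KL^{8/5}$, $\delta=c_\delta\rho^2$ and
$0<\eps\le\eps_0\le c_\eps\rho^{-4}$, and let the even data satisfy
\begin{equation}
\begin{gathered}
\|\mu_0\|_\sigma\le c_{\eta_0}\rho,\qquad
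\|Ps_0\|_{\sigma-1}\le c_{s_0}\rho^3,\\
\bigl\|Ps_0+\tfrac18\mu_0'+\tfrac{\eps^2}{32}\mu_0^2\bigr\|_{\sigma-1}
\le\eps^2c_{\eta_0}\rho .
\end{gathered}
\label{class}
\end{equation}
Then \eqref{CGL} has a global solution of the form \eqref{ansatz} such that,
for all $t\ge0$,
\begin{gather}
\|\mu\|_\sigma\le c_\eta\rho,\qquad\|s\|_{\sigma-1}\le c_s\rho^3,
\label{vB1}\\
\bigl\|s+\tfrac18G\mu'+\tfrac{\eps^2}{32}G(\mu^2)\bigr\|
\le(\eps/\eps_0)^2c_\eta\rho .
\label{vB2}
\end{gather}
It is unique among the solutions satisfying \eqref{vB1}. For every $t_0\ge0$,
with $\mu_c$ as in Theorem \ref{thm:approx},
\begin{equation}
\sup_{0\le t\le\rho^{-8/5}}\|\mu(t_0+t)-\mu_c(t)\|
\le(\eps/\eps_0)^2c_\eta\rho .
\label{vB3}
\end{equation}
\end{corollary}

This contains Theorems 1.2 and 1.3 of \cite{vB} (numbered as in the arXiv
version). There $\sigma>11/2$ and
$\eps_0=c_\eps\sqrt{1-2\alpha^2}\,\rho^{-m}$ with $m\ge4$, and the last bound in
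\eqref{class} is required with an extra factor smaller than $1$. The estimate
\eqref{vB3} is obtained there for $t\le c_t\rho^{-4}$ and with the first power
of $\eps/\eps_0$.\footnote{Theorem 1.3 of \cite{vB} is printed with an
undefined $\hat\eps_1$, which its proof identifies as $\hat\eps_0$.}

One may instead take $\rho=K_0L^{3/2}$ and $\delta=C_0\rho$. Then \eqref{range}
reads $\eps\le cL^{-3}$, that is, $2\pi L_0^{-1}\le\eps\le c'L_0^{-3/4}$.
The exponent $3/2$ is that of Bronski and Gambill \cite{BG}. Better bounds are
known for the unforced equation (\ref{KS}), see \cite{IKX}, but we do not need
them. As in \cite{vB}, no claim is made that the solutions are chaotic.

We use only the following standard facts without proof. Since (\ref{CGL}) is
semilinear parabolic with a polynomial nonlinearity, periodic $H^1$ data give a
unique maximal solution, continuous in $H^1$, which can be continued as long as
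its $H^1$ norm stays bounded. It depends continuously on the data on compact
time intervals. It is smooth for $T>0$, and up to $T=0$ for smooth data
\cite[Ch.~3]{Henry}. By uniqueness it is even if the data are. Likewise, odd
periodic $H^1$ data give a unique odd solution of (\ref{KS}), smooth for $t>0$,
and this solution is global \cite{NST}.

\subsection{The amplitude and phase equations}

For $u=Re^{i\theta}$ with $R>0$, equation (\ref{CGL}) is equivalent to
\begin{align*}
R_T&=R_{XX}-R\theta_X^2-\alpha(2R_X\theta_X+R\theta_{XX})+R-R^3,\\
\theta_T&=\theta_{XX}+(2R_X\theta_X+\alpha R_{XX})/R-\alpha\theta_X^2-\beta R^2 .
\end{align*}
Inserting \eqref{ansatz} and $-\alpha\beta=1+\gamma\eps^2$ gives
\begin{align}
4\eps^2\,\partial_ts&=-\frac w{\gamma\eps^2}+N_1,&
N_1&=-\frac{\mu^2}{4\gamma}-\eps^2f,\label{eqs}\\
\partial_t\eta&=\frac w{\gamma\eps^2}+8(s+s'')+N_2,&
N_2&=-\frac{\alpha^2\mu^2}{4\gamma}+\eps^2g,\label{eqeta}
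\end{align}
where
\begin{align*}
f&=\frac{4\alpha^2}\gamma\Bigl(3s^2+\frac{s'\mu}2+\frac{s\mu'}4
+\frac{\eps^2s\mu^2}{16}+\alpha^2\eps^4s^3\Bigr),\\
g&=\frac{4\alpha^2}\gamma\Bigl((1+\gamma\eps^2)s^2
+\frac{s'\mu-2\alpha^2\eps^2ss''}{2R}\Bigr).
\end{align*}
When we add \eqref{eqs} and \eqref{eqeta}, the singular terms cancel:
\[
\partial_t(\eta+4\eps^2s)=8(s+s'')-\tfrac12\mu^2+\eps^2(g-f).
\]
We therefore introduce
\[
\nu=\mu+4\eps^2s',\qquad y=8s+\nu'=w+8\eps^2s'' .
\]
Differentiating in $x$ and substituting $8s=y-\nu'$, we find that the odd
function $\nu$ satisfies
\begin{equation}
\partial_t\nu=-\nu''''-\nu''-\nu\nu'+h',
\label{forced}
\end{equation}
with
\begin{equation}
h=y+y''+\tfrac12(\nu^2-\mu^2)+\eps^2(g-f).
\label{defh}
\end{equation}
The shift $\eta\mapsto\eta+4\eps^2s$ has a classical origin. To leading order
it replaces $\theta$ by the isochron phase $\theta-\beta\log R$ of the
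underlying oscillator \cite{Ku}.

\section{The phase equation}

\subsection{Strategy}

As in \cite{vB}, we control the $L^2$ norm of $\mu$ by the background flow
method of \cite{NST,CEES}, and its Fourier tail by a weighted supremum norm of
the type used in \cite{BKL}. For the first task we use \eqref{forced}, whose
linear part is exactly that of (\ref{KS}). The force $h$ contains too many
derivatives for the second task, so there we return to
\eqref{eqs}--\eqref{eqeta} and treat them as a system, one mode at a time.
Treating the two equations together is suggested, but not carried out, in
\cite[Sec.~1.4]{vB}. Quadratic Lyapunov functions for single Fourier modes are
a familiar tool for hyperbolic--parabolic systems \cite{SK}. The point here is
that $|(\mu')_k|^2+|w_k|^2$ works for all $|k|\ge2$, uniformly in $\eps$.

\subsection{$L^2$ estimates from a coercive functional}

We put $\|v\|_{H^2}^2=\|v\|^2+\|v''\|^2$ and write $\|\cdot\|_{H^{-2}}$ for the
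dual norm. Recall that $\|v'\|^2\le\|v\|\,\|v''\|$. All constants in this
subsection are absolute. The next proposition is due to Bronski and Gambill
\cite{BG}; a proof is included in Appendix \ref{app:phi}.

\begin{proposition}\label{prop:phi}
For $L\ge2\pi$ there is a smooth odd $L$-periodic function $\phi$ with
$\|\phi\|_{H^2}\le CL^{3/2}$ such that, for all odd periodic $v\in H^2$,
\[
Q(v)\equiv\|v''\|^2-\|v'\|^2+\tfrac12(\phi',v^2)\ge\tfrac14\|v\|_{H^2}^2 .
\]
\end{proposition}

\begin{proposition}\label{prop:KS}
There is a constant $K_1\ge1$ with the following properties. Let $\nu$ be an
odd solution of \eqref{forced} on $[0,t_*)$, continuous in $L^2$ and smooth for
$t>0$, and let $\|h'\|_{H^{-2}}\le H$ on $(0,t_*)$. Then
\begin{equation}
\|\nu(t)\|\le\|\nu(0)\|+K_1(L^{3/2}+H).
\label{KSa}
\end{equation}
If moreover $\|\nu\|\le\varrho$ on $[0,t_*)$ with $\varrho\ge1$, and $\mu_c$ is
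an odd solution of \eqref{KS}, then
\begin{equation}
\|\nu(t)-\mu_c(t)\|\le\bigl(\|\nu(0)-\mu_c(0)\|+H\bigr)
\exp(K_1\varrho^{8/5}t).
\label{KSb}
\end{equation}
\end{proposition}

\begin{proof}
Let $B=\|\phi\|_{H^2}+H$. Integration by parts gives
\[
\tfrac12\tfrac d{dt}\|\nu-\phi\|^2=-Q(\nu)+(\phi+\phi'',\nu'')+(h',\nu-\phi)
\le-\tfrac14\|\nu\|_{H^2}^2+2B\|\nu\|_{H^2}+B^2 .
\]
If $\|\nu-\phi\|\ge10B$, then $\|\nu\|_{H^2}\ge9B$ and the right side is
negative. Hence $\|\nu(t)-\phi\|\le\max(\|\nu(0)-\phi\|,10B)$, which gives
\eqref{KSa}.

The difference $v=\nu-\mu_c$ satisfies
\[
\tfrac12\tfrac d{dt}\|v\|^2=-\|v''\|^2+\|v'\|^2+(\nu,vv')+(h',v).
\]
Since $v$ is odd, $\|v\|_{L^\infty}^2\le2\|v\|\,\|v'\|$, and therefore
\[
|(\nu,vv')|\le\sqrt2\,\varrho\,\|v\|^{5/4}\|v''\|^{3/4}
\le\tfrac14\|v''\|^2+C\varrho^{8/5}\|v\|^2 .
\]
Also $\|v'\|^2\le\frac14\|v''\|^2+\|v\|^2$ and
$|(h',v)|\le\frac14\|v\|_{H^2}^2+H^2$. Thus
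$\frac d{dt}\|v\|^2\le C\varrho^{8/5}(\|v\|^2+H^2)$, and Gronwall's inequality
gives \eqref{KSb}.
\end{proof}

\subsection{Properties of the norms}\label{sec:norms}

The norm $\|a\|_\tau$ is nondecreasing in $\tau$ and in each $|a_k|$. The
symbol $P_k=1+\eps^2k^2/2$ of $P$ satisfies $1\le P_k$, $\eps|k|\le P_k$ and
$\eps^2k^2\le2P_k$, so that
\begin{equation}
\|a\|_\tau\le\|Pa\|_\tau,\qquad\|\eps a'\|_\tau\le\|Pa\|_\tau,\qquad
\|\eps^2a''\|_\tau\le2\|Pa\|_\tau .
\label{Pbounds}
\end{equation}
For products we can bound every Fourier coefficient, including the low ones. To
express this, let $[a]_\tau=q^{-1}\sup_{k\in q\mathbb Z}\jk^\tau|a_k|$.

\begin{lemma}\label{lem:norms}
For $2\le\tau\le\sigma_0$, with $C$ depending only on $\sigma_0$,
\begin{align}
\|a\|_{L^\infty}\le\textstyle\sum_k|a_k|&\le C\sqrt\delta\,\|a\|_\tau,&
\|a'\|_{\tau-1}&\le C\delta\,\|a\|_\tau,\label{n1}\\
\|a\|_\tau&\le C\sqrt\delta\,[a]_\tau,&
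[ab]_\tau&\le C\|a\|_\tau\|b\|_\tau.\label{n2}
\end{align}
In particular $\|ab\|_\tau\le C\sqrt\delta\,\|a\|_\tau\|b\|_\tau$.
\end{lemma}

These inequalities are essentially those of \cite{vB}. We prove them in
Appendix \ref{app:norms}.

\subsection{Estimates on single Fourier modes}

\begin{proposition}\label{prop:mode}
Let $(s,\eta)$ be a smooth solution of \eqref{eqs}--\eqref{eqeta} on $[0,t_*)$.
Let $|k|\ge2$, and suppose that $|(N_1)_k|,|(N_2)_k|\le n_k$ on this interval.
Then
\[
|(\mu')_k(t)|\le|(\mu_0')_k|+e_k,\qquad
8|(Ps)_k(t)|\le8|(Ps_0)_k|+e_k,
\]
where $e_k=2|(w_0)_k|+120\,(k^{-2}+\eps^2)\,n_k$.
\end{proposition}

\begin{proof}
Put $m=(\mu')_k$ and $r=8(Ps)_k$, and drop the index $k$ from $P,w,N_i,n$ and
$e$. Then $w=r+m$. With $\Lambda=(k^4-k^2)/P$, equations \eqref{eqeta} and
\eqref{eqs} become
\begin{equation}
\dot m=\Lambda(w-m)-\frac{k^2}{\gamma\eps^2}w-k^2N_2,\qquad
\dot r=-\frac{2P}{\gamma\eps^4}w+\frac{2P}{\eps^2}N_1 .
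\label{ode}
\end{equation}
For $E=|m|^2+|w|^2$ we have
$\frac12\dot E=\Re\bigl((\bar m+\bar w)\dot m+\bar w\dot r\bigr)$, that is,
\begin{align*}
\tfrac12\dot E={}&-\Lambda|m|^2-\frac{k^2}{\gamma\eps^2}\Re(\bar mw)
-\frac1\gamma\Bigl(\frac{2P}{\eps^4}+\frac{k^2}{\eps^2}-\gamma\Lambda\Bigr)|w|^2\\
&+\Re\Bigl(\frac{2P}{\eps^2}\bar wN_1-k^2(\bar m+\bar w)N_2\Bigr).
\end{align*}
Since $|k|\ge2$, we have $\Lambda\ge\frac34k^4/P$. The inequality
$\eps^2k^2\le2P$ gives first $\gamma\Lambda\le(1+\alpha^2)k^2/\eps^2$, and then
\[
\frac{2P}{\eps^4}+\frac{k^2}{\eps^2}-\gamma\Lambda
\ge2(1-\alpha^2)\frac P{\eps^4}\ge\frac P{\eps^4}.
\]
Let $U=k^2|m|/\sqrt P$ and $V=\sqrt P|w|/\eps^2$. Using
$UV\le\frac13U^2+\frac34V^2$ and $\frac43\le\frac1\gamma\le2$, we obtain
\begin{align*}
\tfrac12\dot E&\le-\tfrac34U^2+\tfrac1\gamma(UV-V^2)+\sqrt P\,(U+4V)\,n\\
&\le-\tfrac1{12}(U^2+V^2)+5\sqrt P\,(U^2+V^2)^{1/2}\,n .
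\end{align*}
Now $U^2+V^2\ge k^4E/(4P)$, again because $\eps^2k^2\le2P$. So $\dot E\le0$
whenever $\sqrt E\ge120Pn/k^2$, and consequently
\begin{equation}
|m(t)|\le\sqrt{E(t)}\le|m(0)|+|w(0)|+120\bigl(k^{-2}+\tfrac12\eps^2\bigr)n .
\label{mbound}
\end{equation}
This proves the first claim. The second equation in \eqref{ode} can be written
as $\dot r=-\frac{2P}{\gamma\eps^4}(r+m-\gamma\eps^2N_1)$, whence
\[
|r(t)|\le\max\bigl(|r(0)|,\ \sup|m|+\eps^2n\bigr).
\]
By \eqref{mbound} and $|m(0)|\le|r(0)|+|w(0)|$, this is at most $|r(0)|+e$.
\end{proof}

\section{The amplitude equation}

From now on we assume \eqref{range} and \eqref{data}. In particular
$1\le\rho\le\delta$ and $\eps\delta^2\le1$. By \eqref{n1}, the function
$8Ps_0=w_0-\mu_0'$ satisfies $\|8Ps_0\|_{\sigma-1}\le C\delta\rho$. We can
therefore fix $M$, depending only on $c_0$ and $\sigma_0$, such that the initial
data satisfy the following condition with $M-2$ in place of $M$.

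\begin{condition}\label{cond}
$\|\mu\|_\sigma\le M\rho$ and $\|Ps\|_{\sigma-1}\le M\delta\rho$.
\end{condition}

Below, $C$ denotes constants that depend only on $c_0$ and $\sigma_0$. They do
not depend on $C_0$, which is taken large compared with them.

\begin{lemma}\label{lem:N}
Condition \ref{cond} implies $\frac12\le R\le\frac32$ and
\[
[N_1]_{\sigma-1}+[N_2]_{\sigma-1}\le C\rho^2,\qquad
\|f\|+\|g\|\le C\delta^{5/2}\rho^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{Pbounds}, \eqref{n1} and $\eps\delta\le1$, the five functions
\begin{equation}
\mu,\quad\eps\mu',\quad\eps s,\quad\eps^2s',\quad\eps^3s''
\label{five}
\end{equation}
have $\|\cdot\|_{\sigma-1}$ norm at most $C\rho$. By Lemma \ref{lem:norms},
multiplication by $\eps^2\mu$ or by $\eps^4s$ has operator norm at most
$C\eps^2\sqrt\delta\rho\le C/C_0\le\frac12$, both for $\|\cdot\|$ and for
$\|\cdot\|_{\sigma-1}$. This gives the bounds on $R$. By the geometric series,
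multiplication by $1/R$ has norm at most $2$.

The functions $f$ and $g$ are linear combinations, with bounded coefficients, of
\[
s^2,\quad s\mu',\quad\eps^2ss'',\quad s\mu,\quad s'\mu,
\]
each possibly multiplied by one of $\eps^2\mu$, $\eps^4s$, $1/R$. After
multiplication by $\eps^2$, each of these five terms is a product of two
functions from \eqref{five}, times $1$ or $\eps$. The same is true of $\mu^2$.
So the bound on $N_i$ follows from \eqref{n2}. For the $L^2$ bound, use
$\|s\|_{L^\infty}\le C\delta^{3/2}\rho$ in the first four terms, whose other
factor has $L^2$ norm at most $C\delta\rho$. In the last term use
$\|s'\|\le C\delta^2\rho$ and $\|\mu\|_{L^\infty}\le C\sqrt\delta\rho$.
\end{proof}

\begin{proposition}\label{prop:slave}
If a smooth solution satisfies Condition \ref{cond} on $[0,t_*)$, then it
satisfies \eqref{bw} there.
\end{proposition}

\begin{proof}
By \eqref{defw} and \eqref{eqs},
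\[
\partial_tw=-\frac2{\gamma\eps^4}Pw+\frac F{\eps^2},\qquad
F=2PN_1+(\eps^2\partial_t\eta)'' .
\]
Lemma \ref{lem:N} and \eqref{n2} give
$\|N_i\|_{\sigma-1}\le C\sqrt\delta\rho^2\le C\delta^2\rho$. Condition
\ref{cond} gives $\|w\|_{\sigma-1}\le C\delta\rho$, so \eqref{eqeta} and
\eqref{Pbounds} show that $\|\eps^2\partial_t\eta\|_{\sigma-1}\le C\delta\rho$.
Hence $\|F\|_{\sigma-3}\le C\delta^3\rho$ by \eqref{n1}. Every mode of $w$ is
damped at a rate at least $\eps^{-4}$, and Duhamel's formula yields
\[
\|w(t)\|_{\sigma-3}\le\|w_0\|_{\sigma-3}
+\eps^{-2}\int_0^te^{-(t-t')/\eps^4}\|F(t')\|_{\sigma-3}\,dt'
\le C\eps^2\delta^3\rho .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:h}
At any time at which Condition \ref{cond} and \eqref{bw} hold,
\[
\|\nu-\mu\|\le C\eps^2\delta^2\rho,\qquad
\|h'\|_{H^{-2}}\le C\eps^2\delta^4\rho .
\]
\end{corollary}

\begin{proof}
The first bound follows from $\nu-\mu=4\eps^2s'$ and \eqref{n1}. Together with
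$\|\nu+\mu\|_{L^\infty}\le C\sqrt\delta\rho$ (see \eqref{five}), it gives
$\|\nu^2-\mu^2\|\le C\eps^2\delta^{5/2}\rho^2$. Next, $y=w+8\eps^2s''$
satisfies $\|y\|_{\sigma-3}\le C\eps^2\delta^3\rho$. As $\sigma-3\ge2$, we get
$\|y'\|\le C\eps^2\delta^4\rho$. By \eqref{defh} and Lemma \ref{lem:N},
\[
\|h'\|_{H^{-2}}\le\|y\|+\|y'\|+\tfrac12\|\nu^2-\mu^2\|+\eps^2\|g-f\|
\le C\eps^2\bigl(\delta^4\rho+\delta^{5/2}\rho^2\bigr),
\]
and $\rho\le\delta$ finishes the proof.
\end{proof}

\section{Persistence of Condition \ref{cond}, proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $K_0=2K_1$. Suppose first that $\eta_0$ and $s_0$ are smooth. Let $[0,t_*)$
be the largest interval of this form on which the solution exists, has the form
\eqref{ansatz} and satisfies Condition \ref{cond}. The norms of a smooth
solution are continuous in time, so $t_*>0$. On $[0,t_*)$ we have \eqref{bw} by
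Proposition \ref{prop:slave}, and we now prove \eqref{bmu} and \eqref{bs}.

Corollary \ref{cor:h} and \eqref{KSa} give
\begin{equation}
\|\mu(t)\|\le\|\mu_0\|+\tfrac12\rho+C\eps^2\delta^4\rho .
\label{low}
\end{equation}
By Lemma \ref{lem:N}, Proposition \ref{prop:mode} applies with
$n_k=Cq\rho^2\jk^{1-\sigma}$. Let $e$ be the function with Fourier coefficients
$e_k$ for $|k|\ge2$ and $0$ for $|k|<2$. The term $k^{-2}n_k$ contributes at
most $C\rho^2$ to $\|e\|$, because $q\sum_{|k|\ge2}k^{-4}\le C$, and at most
$C\delta^{-3/2}\rho^2$ to $\|e\|_{\W,\sigma-1}$. The term $\eps^2n_k$
contributes at most $C\eps^2\sqrt\delta\rho^2$ to $\|e\|_{\sigma-1}$, by
\eqref{n2}. Finally $\|w_0\|_{\sigma-1}\le c_0\rho$. Thus
\[
\|e\|_{\sigma-1}\le C\rho^2 .
\]
For $|k|>\delta$ we have $\jk/|k|\le\sqrt2/\delta$, so the first bound of
Proposition \ref{prop:mode} implies
\begin{equation}
\|\mu(t)\|_{\W,\sigma}\le\|\mu_0\|_{\W,\sigma}+C\rho^2/\delta .
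\label{high}
\end{equation}
By \eqref{range}, the last terms of \eqref{low} and \eqref{high} are at most
$C\rho/C_0$. Adding the two inequalities gives \eqref{bmu} for $C_0$ large. The
modes $|k|<2$ of $8Ps=w-\mu'$ contribute at most $\|w\|+2\|\mu\|\le C\rho$ to
its norm. The second bound of Proposition \ref{prop:mode} handles the other
modes, and \eqref{bs} follows.

For $C_0$ large we have $C\rho^2\le\delta\rho$. Hence \eqref{bmu} and
\eqref{bs} show that Condition \ref{cond} holds on $[0,t_*)$ with $M-1$ in place
of $M$. On this interval $u$ is bounded in $H^1$ and $|u|\ge\frac12$. If $t_*$
were finite, $u$ would continue smoothly and without zeros beyond $t_*$, and
Condition \ref{cond} would persist by continuity. So $t_*=\infty$.

For general data, truncate the Fourier series of $\eta_0$ and $s_0$. This does
not increase the norms of $\mu_0$, $w_0$ or $Ps_0$. The corresponding solutions
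$u^{(j)}$ therefore obey \eqref{bmu}--\eqref{bw}, are uniformly bounded in
$H^1$, and satisfy $|u^{(j)}|\ge\frac12$. Their data converge to $u_0$ in $H^1$.
By continuous dependence, $u$ is global, $u^{(j)}\to u$ in $H^1$ at each time,
and $|u|\ge\frac12$. The continuous argument of $u$ remains even and periodic,
so $u$ has the form \eqref{ansatz}. Since $s$ and $\mu$ are recovered from
$|u|$ and $\operatorname{Im}(u_X/u)$, their Fourier coefficients converge, and
\eqref{bmu}--\eqref{bw} pass to the limit by Fatou's lemma.

Finally, two bounded solutions of (\ref{CGL}) satisfy
$\frac d{dT}\|u-\tilde u\|_{L^2}^2\le\mathrm{const}\,\|u-\tilde u\|_{L^2}^2$,
which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Condition \ref{cond} and \eqref{bw} hold for all times, and hence so does
Corollary \ref{cor:h}. Apply \eqref{KSb} to $\nu(t_0+\cdot)$ with
$\varrho=C\rho$ and $H=C\eps^2\delta^4\rho$, and use
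$\|\nu-\mu\|\le C\eps^2\delta^2\rho$ at the times $t_0$ and $t_0+t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vB}]
If $1\le\rho\le\delta$, then Lemma \ref{lem:norms} gives
$\|\mu_0^2\|_{\sigma-1}\le Cc_{\eta_0}^2\delta^3\rho$. So \eqref{class} implies
\eqref{data} with a constant $c_0$ that depends only on $c_{\eta_0}$ and
$\sigma_0$. Let $C_0$ and $C$ be the corresponding constants of Theorem
\ref{thm:exist}. Choose $K\ge K_0$ such that $c_\delta K\ge C_0$ and
$(c_s-c_{s_0})K\ge C$. Since $\rho\ge K$ and
$\eps_0\delta^2\le c_\eps c_\delta^2$, the inequalities \eqref{range} hold for
$c_\eps$ small.

Now \eqref{vB1} follows from \eqref{bmu}, \eqref{bs} and \eqref{Pbounds}. Any
solution satisfying \eqref{vB1} is bounded, which gives uniqueness. The
function in \eqref{vB2} is $G(\frac18w+\frac{\eps^2}{32}\mu^2)$. By \eqref{bw}
and Theorem \ref{thm:approx}, the left sides of \eqref{vB2} and \eqref{vB3} are
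therefore at most
\[
C\eps^2\delta^4\rho\le C\,c_\eps^2c_\delta^4\,(\eps/\eps_0)^2\rho .
\]
It remains to take $c_\eps$ so small that $Cc_\eps^2c_\delta^4\le1$.
\end{proof}

\appendix

\section{The background function}\label{app:phi}

We prove Proposition \ref{prop:phi}. The form and scaling of $\phi$ are those of
\cite{BG}; Taylor's formula takes the place of the Hardy inequality used there.

Fix an even $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$ and
$\int z^2\psi(z)\,dz=-1$. It exists because $1$ and $z^2$ are linearly
independent. Let $A=\int|\psi|\ge1$, and define $\ell<1$ by
$L\ell^3(A^2+A)=\frac14$. On $[-L/2,L/2]$, set
\[
\phi(0)=0,\qquad\phi'(x)=2-\frac{2L}\ell\,\psi(x/\ell).
\]
Since $\phi'$ is even, has mean zero and is constant near $\pm L/2$, the
function $\phi$ extends to a smooth odd periodic function. We have
$|\phi|\le CL$ and $\|\phi''\|\le CL\ell^{-3/2}$, so
$\|\phi\|_{H^2}\le CL^{3/2}$.

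If $v$ is odd and $a=v'(0)$, then $|v(x)-ax|\le|x|^{3/2}\|v''\|$ by Taylor's
formula and the Cauchy--Schwarz inequality. Hence
\begin{align*}
\int\psi(z)\,v(\ell z)^2\,dz
&\le-a^2\ell^2+2A|a|\ell^{5/2}\|v''\|+A\ell^3\|v''\|^2\\
&\le(A^2+A)\,\ell^3\|v''\|^2=\frac{\|v''\|^2}{4L}.
\end{align*}
It follows that $\frac12(\phi',v^2)\ge\|v\|^2-\frac14\|v''\|^2$. With
$\|v'\|^2\le\frac12\|v\|^2+\frac12\|v''\|^2$ we conclude that
$Q(v)\ge\frac14\|v''\|^2+\frac12\|v\|^2$.\qed

\section{Proofs for Section \ref{sec:norms}}\label{app:norms}

We prove Lemma \ref{lem:norms}. Comparison with an integral and the definition
of the norm give
\begin{equation}
q\sum_k\jk^{-2}\le q+\pi\delta\le5\delta,\qquad
|a_k|\le\frac q{\sqrt\delta}\,\jk^{-\tau}\|a\|_{\W,\tau}
\quad\text{for }|k|>\delta .
\label{basic}
\end{equation}
There are at most $3\delta/q$ modes with $|k|\le\delta$. By the
Cauchy--Schwarz inequality they contribute at most $\sqrt\delta\,\|a\|$ to
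$\sum|a_k|$. By \eqref{basic} the others contribute at most
$5\sqrt\delta\,\|a\|_{\W,\tau}$. Next, $|k|\le\delta\jk$ gives
$\|a'\|_{\W,\tau-1}\le\delta\|a\|_{\W,\tau}$ and
\[
\|a'\|^2\le\delta^2\|a\|^2
+Lq^2\delta\,\|a\|_{\W,\tau}^2\sum_k\jk^{2-2\tau}\le C\delta^2\|a\|_\tau^2 .
\]
This proves \eqref{n1}. In the same way
$\|a\|_{\W,\tau}\le\sqrt\delta\,[a]_\tau$ and
$\|a\|^2\le Lq^2[a]_\tau^2\sum\jk^{-2\tau}\le C\delta\,[a]_\tau^2$, which is the
first part of \eqref{n2}.

For the product, if $|k|\le2\delta$ we use $\jk^2\le5$ and
$|(ab)_k|\le\|a\|\,\|b\|/L$. If $|k|>2\delta$, then in each term of
$(ab)_k=\sum_ja_jb_{k-j}$ one of the two frequencies has modulus at least
$|k|/2>\delta$. By \eqref{basic} and \eqref{n1},
\[
|(ab)_k|\le\frac{2^\tau q}{\sqrt\delta\,\jk^{\tau}}
\Bigl(\|a\|_{\W,\tau}\sum_j|b_j|+\|b\|_{\W,\tau}\sum_j|a_j|\Bigr)
\le\frac{Cq}{\jk^{\tau}}\,\|a\|_\tau\|b\|_\tau .
\]
This is the second part of \eqref{n2}.\qed

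\end{document}
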